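\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand\supp{\operatorname{supp}}
\newcommand\Fix{\operatorname{Fix}}
\newcommand\Prim{\operatorname{Prim}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\tr{\operatorname{tr}}
\newcommand\opp{\mathrm{opp}}
\newcommand\sat{\mathrm{sat}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cC{\mathcal{C}}
\newcommand\cG{\mathcal{G}}
\newcommand\cE{\mathcal{E}}
\newcommand\cU{\mathcal{U}}

\begin{document}

\title[Diagonal-Preserving Classification]{The Diagonal-Preserving Classification of the Boundary Quotients of Right-Angled Artin Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

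\begin{abstract}
The boundary quotients $C^*_Q(\Gamma)$ of the Toeplitz algebras of right-angled Artin groups with trivial centre were classified by Ivanov. They are tensor products of algebras $\mathcal{O}_n$ and retain only Euler characteristics from the graph $\Gamma$. We classify the same algebras, for the same class of countable graphs, together with their canonical Cartan subalgebras. For a finite graph the pair determines the graph, even up to stable isomorphism. For infinite graphs this is false, and we show that the complete invariant is an explicit enlargement of $\Gamma$, its saturation. The finite parts of the graph are recovered from zeta functions of cocycles and the infinite parts from a module of derivations. The isomorphisms are constructed directly on the generators.
\end{abstract}

\maketitle

\section{Introduction}

A graph prescribes which members of a family of isometries $*$-commute and which have orthogonal ranges. A graph without edges leads to the algebras of Cuntz \cite{C77}. General graphs were treated by Crisp and Laca \cite{CL02, CL07} within Nica's theory of quasi-lattice ordered groups \cite{N92}, and the resulting simple $C^*$-algebras were identified by Ivanov \cite{I10}. We begin by stating these two results.

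All graphs are simple, nonempty and countable. The opposite graph $\Gamma^\opp$ has the same vertex set $S$ as $\Gamma$ and the complementary edges. We call a nonempty set $T\subset S$ \emph{co-connected} if it spans a connected subgraph of $\Gamma^\opp$. The \emph{factors} of a set of vertices are its maximal co-connected subsets.

\begin{thm}[\cite{CL07}, Theorem 6.7] \label{thm:CL}
Assume that $\Gamma^\opp$ has no isolated vertices. Let $C^*_Q(\Gamma)$ be the universal $C^*$-algebra generated by $V_s$, $s\in S$, with the relations \\
(1) $V_s^*V_s=1$; \\
(2) $V_sV_t=V_tV_s$ and $V_s^*V_t=V_tV_s^*$ for adjacent $s,t$; \\
(3) $V_s^*V_t=0$ for distinct nonadjacent $s,t$; \\
(4) $\prod_{s\in T}(1-V_sV_s^*)=0$ for every finite factor $T$ of $S$. \\
Then $C^*_Q(\Gamma)$ is simple and purely infinite.
\end{thm}

For finite $T\subset S$ put $\chi(T)=\sum_Q(-1)^{|Q|}$, where $Q$ runs over the cliques contained in $T$, the empty one included. For infinite $T$ put $\chi(T)=\infty$.

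\begin{thm}[\cite{I10}] \label{thm:I}
If $\Gamma^\opp$ has no isolated vertices and $S_i$ are the factors of $S$, then $C^*_Q(\Gamma)\cong\bigotimes_i\mathcal{O}_{1+|\chi(S_i)|}$. Here $\mathcal{O}_1$ is the unital UCT Kirchberg algebra with $K_0=\Z[1]_0\cong\Z$ and $K_1\cong\Z$.
\end{thm}

Later work extended this in two ways. Eilers, Li and Ruiz \cite{ELR16} classified the Toeplitz algebras of all right-angled Artin monoids. Cuntz, Echterhoff and Li \cite{CEL13}, and then Li \cite{L22}, computed $K$-theory for much larger classes of semigroups. These results concern the $C^*$-algebra alone.

The algebra $C^*_Q(\Gamma)$ comes with a Cartan subalgebra, the \emph{diagonal} $D(\Gamma)$ generated by the range projections of the products of the $V_s$. It is natural to ask which of the isomorphisms provided by Theorem \ref{thm:I} can be chosen to preserve diagonals. The following results make this a question about groupoids.

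\begin{thm}[\cite{R08}; \cite{M15}, Theorem 3.10] \label{thm:R}
Let $G$ and $H$ be second countable, Hausdorff, topologically principal \'etale groupoids. Then $C_0(G^{(0)})$ is maximal abelian in $C^*_r(G)$, and $G\cong H$ if and only if some isomorphism $C^*_r(G)\to C^*_r(H)$ maps $C_0(G^{(0)})$ onto $C_0(H^{(0)})$. If $G$ and $H$ are minimal and their unit spaces are Cantor sets, then $G\cong H$ if and only if their topological full groups are isomorphic.
\end{thm}

For simple Cuntz--Krieger algebras the corresponding question was answered by Matsumoto and Matui \cite{MM14}. There the diagonal adds a single sign, that of a determinant, to $K$-theory. Matui \cite{M16} treated finite tensor products, which covers the finite graphs $\Gamma$ whose factors have no edges. Chen and Li \cite{ChL21} obtained families of Cartan subalgebras of Kirchberg algebras from boundary quotients of other monoids.

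In this paper we answer the question for all the graphs of Theorem \ref{thm:I}. For $T\subset S$ let $T^\perp$ be the set of vertices adjacent to every vertex of $T$, and write $T_1\perp T_2$ if $T_2\subset T_1^\perp$. Note that $T\cap T^\perp=\emptyset$ and $T^{\perp\perp\perp}=T^\perp$. A \emph{type} is a set $J=B^{\perp\perp}$ with $B$ finite and co-connected. The type of a vertex $s$ is $\{s\}^{\perp\perp}$. Vertices of types $J_1$ and $J_2$ are adjacent exactly when $J_1\perp J_2$. We attach two numbers, possibly infinite, to a type:
\begin{align*}
n(J)&=\text{the number of vertices of type } J,\\
c(J)&=\text{the number of connected components of }\Gamma\setminus J^\perp\text{ that meet }J.
\end{align*}
The \emph{saturation} $\Gamma^\sat$ is obtained from $\Gamma$ by adding countably infinitely many new vertices of type $J$ for every type $J$ with $c(J)=\infty$. Adjacency in $\Gamma^\sat$ is again decided by the relation $\perp$ between types.

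Our result, Theorem \ref{thm:main}, is that the pairs $(C^*_Q(\Gamma),D(\Gamma))$ and $(C^*_Q(\Lambda),D(\Lambda))$ are isomorphic if and only if they are stably isomorphic, and that this happens if and only if $\Gamma^\sat\cong\Lambda^\sat$. A finite graph is its own saturation, so in that case the diagonal restores everything that the algebra forgets.

In Section 2 we recover the types from the isotropy of the groupoid, and we recover $n(J)$ for finite $J$ from a zeta function. Zeta functions of cocycles were used for Markov shifts in \cite{MM16}. Our computation combines the determinant formula of Bowen and Lanford \cite{BL70} with the pyramids of Viennot \cite{V86}. In Section 3 we recover $c(J)$ for infinite $J$. The model here is the description of ends of groups by first cohomology \cite{St68}, and Theorem \ref{thm:I} supplies a rank function. In Section 4 we construct an isomorphism between the pairs of $\Gamma$ and $\Gamma^\sat$. It is modelled on the partial conjugations of right-angled Artin groups \cite{Se89}. A related loss of information at infinite emitters of graph algebras was found by S{\o}rensen \cite{So13}.

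From now on $\Gamma^\opp$ and $\Lambda^\opp$ have no isolated vertices.

\section{The Cycles of the Boundary Groupoid and Their Zeta Functions}

Let $A_\Gamma$ be the right-angled Artin group of $\Gamma$ and $P$ its positive monoid. For $T\subset S$ let $A_T$ and $P_T$ be the subgroup and the submonoid generated by $T$. Let $\deg:A_\Gamma\to\bigoplus_S\Z$ be the abelianization, with coordinates $\deg_s$, and put $|g|=\sum_s\deg_sg$.

A finite or infinite word $s_1s_2\cdots$ determines a \emph{heap} \cite{V86}. This is the set of positions of the word, labelled by the letters, with the partial order generated by $i\prec j$ whenever $i<j$ and $s_i,s_j$ are equal or nonadjacent. Let $\Omega$ be the set of heaps up to isomorphism. The support $\supp x$ of a heap is the set of its letters, and $\Omega_T$ consists of the heaps with support in $T$. The finite heaps are the elements of $P$, and they act injectively on $\Omega$ by concatenation.

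We write $p\le x$, and call $p\in P$ a prefix of $x$, if $x\in p\Omega$. The prefixes of $x$ are its finite down-sets. Sending $x$ to its set of prefixes identifies $\Omega$ with the Nica spectrum, a compact space whose topology is generated by the sets $p\Omega$ and their complements. If $\supp x\perp\supp y$, then $x\times y$ denotes the disjoint union of $x$ and $y$. An element $w\in P$ is \emph{connected} if $\supp w$ is co-connected.

Consider the \'etale groupoid of all triples $(pz,pq^{-1},qz)$ with $p,q\in P$ and $z\in\Omega$. Such a triple is an arrow from $qz$ to $pz$, and its degree is $\deg p-\deg q$. Heaps in the same orbit are called \emph{tail equivalent}. We put $p_z=(pz,p,z)$.

Let $X$ be the set of heaps in which the letters of each finite factor of $S$ fill infinitely many positions, and let $G=G_\Gamma$ be the restriction of the groupoid to $X$. The set $X$ is the spectrum of the relations (4), so $G$ is the groupoid of the boundary action of \cite{CL07}. By the results of that paper $G$ is minimal and topologically principal, $C^*_Q(\Gamma)=C^*_r(G)$ and $D(\Gamma)=C(X)$. The isometry $V_p$ is the indicator function of $\{p_z: z\in X\}$. If $S_1$ is a factor of $S$ and $S_2=S\setminus S_1$, then $G=G_1\times G_2$ and $X=X_1\times X_2$ accordingly, and $G_2$ is minimal (it is a point if $S_2=\emptyset$).

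For $1\ne w\in P$ we have
\begin{equation} \label{eq:fix}
\{x\in\Omega: wx=x\}=\bigcap_nw^n\Omega=\{w^\infty\times y: y\in\Omega_{(\supp w)^\perp}\}.
\end{equation}
Indeed, suppose that $w^\infty$ is a down-set of $x$. An element outside it whose letter is not in $(\supp w)^\perp$ would lie above infinitely many elements, which is impossible. The other inclusions are clear. Put $\Fix(w)=\{z\in X: wz=z\}$.

\begin{lemma} \label{lem:iso}
Let $x\in\Omega$. \\
(i) If $(x,g,x)$ is an arrow with $g\ne1$, then $g=apq^{-1}a^{-1}$ and $x=a((pq)^\infty\times y)$, where $a,p,q\in P$ and $\supp p\perp\supp q$. In particular the degree is injective on the isotropy group at $x$. \\
(ii) This group is free abelian. It has a basis of elements $(x,awa^{-1},x)$ with $w$ connected and $x=a(w^\infty\times y)$, and the supports of the words $w$ of different basis elements are in the relation $\perp$.
\end{lemma}

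\begin{proof}
(i) Write $x=p_0z=q_0z$ and $g=p_0q_0^{-1}$. Let $a$ be the intersection of the down-sets $p_0$ and $q_0$ of $x$, and write $p_0=ap$, $q_0=aq$. Then $p$ and $q$ are disjoint down-sets of $pz=qz$. Their elements are mutually incomparable, so $\supp p\perp\supp q$. Now $q\le pz$ implies $z=qz_1$, and cancelling $q$ gives $pz_1=qz_1$. By induction $q^n\le z$ for all $n$, and likewise $p^n\le z$. We conclude by (\ref{eq:fix}).

(ii) Let $B$ be a factor of the set of letters that occur infinitely often in $x$. Let $H_B$ be the group of isotropy elements whose degree is supported in $B$. In (i) every factor of $\supp(pq)$ is such a set $B$. Splitting $p$ and $q$ into commuting connected elements shows that the isotropy group is $\bigoplus_BH_B$. For a nontrivial element of $H_B$ we have $\supp(pq)=B$, so $p=1$ or $q=1$. Hence $\deg_s$ is injective on $H_B$ for any $s\in B$. Thus $H_B$ is trivial, or infinite cyclic with a generator of the stated form.
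\end{proof}

We call the elements of this basis \emph{primitive}. They are the nontrivial isotropy elements of degree $\ge0$ that are not products of two such elements.

A \emph{cycle} is the tail equivalence class $\kappa$ of a heap $w^\infty$ with $w$ connected. We put $\supp\kappa=\supp w$, and $\cC(T)$ denotes the set of cycles with support in $T$. There is exactly one primitive element at $w^\infty$. Its degree and length depend only on $\kappa$, and we denote them by $\deg\kappa$ and $|\kappa|$. A \emph{primitive word} for $\kappa$ is an element $w\in P$ with $w^\infty\in\kappa$ and $\deg w=\deg\kappa$. By Lemma \ref{lem:iso} every cycle has one.

Let $w$ be connected. Among the degrees of isotropy elements at $w^\infty\times y$, those supported in $\supp w$ are exactly the degrees of isotropy elements at $w^\infty$. To see this, delete the letters outside $\supp w$ from an equation $w^\infty\times y=pz=qz$, or adjoin $y$ to an equation $w^\infty=pz=qz$. It follows that the primitive elements of $G$ are the conjugates of the arrows $w_z$, where $w$ is a primitive word and $z\in\Fix(w)$.

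Such an element determines the cycle of $w$. The support of its degree is $\supp w$, and deleting all other letters from its base point leaves a heap tail equivalent to $w^\infty$. Let $\Prim(\kappa)$ be the nonempty set of primitive elements of $G$ with cycle $\kappa$. If $v,w$ are primitive words for $\kappa$, then $v^\infty\times y$ and $w^\infty\times y$ are tail equivalent. The corresponding primitive elements have the same degree, so they are conjugate. Thus a single primitive word $w$ gives all of $\Prim(\kappa)$. Since $\{w_z: z\in X\}$ is open in $G$, the set $\Prim(\kappa)$ is open in the isotropy bundle.

An isotropy element at $x$ defines a germ of a homeomorphism at $x$. We call it \emph{contracting} if this homeomorphism maps arbitrarily small neighbourhoods of $x$ into themselves.

\begin{lemma} \label{lem:intrinsic}
(i) An isotropy element of $G$ is contracting if and only if its degree is $\ge0$. \\
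(ii) A locally constant conjugation invariant function on $\Prim(\kappa)$ is constant. \\
(iii) We have $\supp\kappa_1\perp\supp\kappa_2$ if and only if some isotropy group of $G$ contains two distinct elements, one from $\Prim(\kappa_1)$ and one from $\Prim(\kappa_2)$.
\end{lemma}

\begin{proof}
(i) After a conjugation we may assume $a=1$ in Lemma \ref{lem:iso}(i). The germ is then that of $qz\mapsto pz$.

Suppose $q=1$. Let $\pi(x)$ be the largest down-set of $x$ with letters in $(\supp p)^\perp$. The map $\pi$ is continuous and $\pi(px)=\pi(x)$. So $p$ maps each set $p^nX\cap\pi^{-1}(O)$ into itself, where $O$ is a clopen neighbourhood of $y$. By (\ref{eq:fix}) these compact open sets intersect in the single point $p^\infty\times y$. Hence they form a neighbourhood base.

Suppose $q\ne1$, and let $O\subset qX$ be a neighbourhood that is mapped into itself. If $O\subset q^nX$ and $qz\in O$, then $q^n\le pz$, so $q^n\le z$. By induction $O\subset q^nX$ for all $n$. Thus a letter $s$ of $q$ occurs infinitely often in every point of $O$, and by minimality in every point of $X$. This is false, because each factor of $S$ contains a vertex different from $s$.

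(ii) Let $w$ be a primitive word for $\kappa$, let $L=(\supp w)^\perp$, and let $S_1$ be the factor containing $\supp w$. By (\ref{eq:fix}), $\Fix(w)\cong\Omega_{L\cap S_1}\times X_2$. The value of the function at $w_z$ is unchanged when $z$ is replaced by $rz$ with $r\in L$. It is constant because the finite heaps are dense in $\Omega_{L\cap S_1}$ and $G_2$ is minimal.

(iii) One implication is in Lemma \ref{lem:iso}(ii). For the other use a point $w_1^\infty\times w_2^\infty\times y$, where $y$ consists of one infinite heap from each factor of $S$ that misses both supports.
\end{proof}

Let $\mathcal{R}$ be the full equivalence relation on $\mathbb{N}$. \emph{Until the end of Section 3 we assume that $G_\Gamma\times\mathcal{R}\cong G_\Lambda\times\mathcal{R}$.} We identify these two groupoids and call them $\cG$. Objects attached to $\Lambda$ carry a prime. Thus $X$ and $X'$ are compact open sets of units that meet every orbit of $\cG$, and the restrictions of $\cG$ to them are $G$ and $G'$. The group coordinates give locally constant homomorphisms $\sigma:\cG\to A_\Gamma$ and $\sigma':\cG\to A_\Lambda$. The notions above extend to $\cG$ by ignoring $\mathcal{R}$.

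We call a set of vertices \emph{closed} if it has the form $T^\perp$.

\begin{lemma} \label{lem:bij}
There is a bijection $\kappa\mapsto\kappa'$ between the cycles of $\Gamma$ and those of $\Lambda$ such that $\Prim(\kappa)=\Prim(\kappa')$ in $\cG$. There is a bijection $J\mapsto J'$ between the closed sets such that $\cC(J)$ is mapped onto $\cC(J')$. It commutes with $J\mapsto J^\perp$, and it preserves inclusion, types and finiteness in both directions.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:intrinsic}(i) the two graphs define the same primitive elements of $\cG$. By part (ii) they define the same partition of these elements according to cycles. By part (iii) the resulting bijection preserves the relation $\perp$ between supports.

The cycles in the relation $\perp$ to all members of a set of cycles form $\cC(T^\perp)$, where $T$ is the union of the supports of the members. Every $T$ occurs, since every vertex is the support of a cycle. This gives the bijection $J\mapsto J'$ and its compatibility with $\perp$ and inclusion. It preserves types because the finite co-connected sets are exactly the supports of cycles.

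Let $J$ be finite. By compactness there are only finitely many elements $\sigma'(s_x)$ with $s\in J$ and $x\in X$. So there is a finite set $F\subset S'$ with $\sigma'(w_x)\in A_F$ for all $w\in P_J$ and $x\in X$. Then $\supp\kappa'\subset F$ for all $\kappa\in\cC(J)$, that is, $J'\subset F$.
\end{proof}

The relation $\perp$ between cycles does not count vertices. For instance, it is the same for all finite graphs without edges. The count comes from the following zeta function.

Let $\gamma:G\to\Z$ be a continuous homomorphism. By Lemma \ref{lem:intrinsic}(ii) it has a constant value $\gamma(\kappa)$ on $\Prim(\kappa)$. For finite $T\subset S$ put
$$Z_T^\gamma=\prod_{\kappa\in\cC(T)}\bigl(1-t^{\deg\kappa}u^{\gamma(\kappa)}\bigr)\in\Z[u^{\pm1}][[t_s:s\in T]].$$

\begin{prop} \label{prop:zeta}
The series $Z_T^\gamma$ is a polynomial in the variables $t_s$. For $u=1$ it equals $\mu_T=\sum_Q(-1)^{|Q|}\prod_{s\in Q}t_s$, the sum being over the cliques in $T$.
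\end{prop}

\begin{proof}
Fix $s\in T$. For the first statement it suffices to show that $Z^\gamma_T$ has bounded degree in $t_s$, because $s$ is arbitrary.

An \emph{$s$-pyramid} is a heap with letters in $T$ that has a least element, labelled $s$. Let $\cU$ be the set of finite $s$-pyramids that contain $s$ only once. A product $v_1v_2\cdots$ of elements of $\cU$ is an $s$-pyramid, and the up-set of its $i$-th letter $s$ is $v_iv_{i+1}\cdots$. So the product determines the sequence $(v_i)$. Conversely, cutting at these up-sets writes every finite $s$-pyramid as such a product.

Let $w\in P_T$ be connected and contain $s$. Every element of $w^\infty$ has a cofinite up-set, so $w^\infty=av_1v_2\cdots$ with $a\in P$ and $v_i\in\cU$. An element of a heap $z$ has the same up-set in $z$ as in any $pz$. Hence tail equivalences between infinite products of elements of $\cU$ come from tail equivalences of the sequences, and isotropy elements come from eventual periods. It follows that the cycles in $\cC(T)$ containing $s$ correspond bijectively to the finite sequences in $\cU$ that are not proper powers, taken up to rotation. The product of such a sequence is a primitive word.

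Let $S_1$ be the factor of $S$ containing $s$, put $T_1=T\cap S_1$, and fix $x_2\in X_2$. All $s$-pyramids lie in $\Omega_{T_1}$. For $p\in P_{T_1}$ and an infinite heap $y\in\Omega_{T_1}$ put $\gamma(p,y)=\gamma(p_{y\times x_2})$. These heaps form a compact set. So there is $n$ such that $\gamma(r,y)$, for all $r\in T_1$, depends only on the set $[y]$ of prefixes of $y$ of length at most $n$. Since $[ry]$ is determined by $r$ and $[y]$, every $\gamma(p,y)$ depends only on $p$ and $[y]$.

Let $Y$ be the finite set of all $[y]$ with $y$ an infinite $s$-pyramid. Define a $Y\times Y$ matrix $\Theta$ by
$$\Theta\, e_{[y]}=\sum_{v\in\cU}t^{\deg v}u^{\gamma(v,y)}e_{[vy]}.$$
If $w=v_1\cdots v_m$ with $m\ge1$, then $[w^\infty]$ is the only fixed point of $w$ in $Y$. Indeed, in $w^ny$ every element of the pyramid $y$ lies above at least $n$ letters $s$ of $w^n$, so $[w^ny]=[w^\infty]$. Therefore
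$$\tr\Theta^m=\sum_{v_1,\dots,v_m\in\cU}t^{\deg w}u^{\gamma(w,w^\infty)},\qquad w=v_1\cdots v_m.$$
Each sequence is a power of a unique sequence that is not a proper power, and one of the latter of length $d$ has $d$ rotations. Grouping the terms in this way gives
$$\det(1-\Theta)=\exp\Bigl(-\sum_{m\ge1}\frac{\tr\Theta^m}{m}\Bigr)=\prod_{\kappa\in\cC(T),\ s\in\supp\kappa}\bigl(1-t^{\deg\kappa}u^{\gamma(\kappa)}\bigr).$$
Thus $Z_T^\gamma=Z^\gamma_{T\setminus\{s\}}\det(1-\Theta)$. The matrix $\Theta$ is $t_s$ times a matrix not involving $t_s$. So the degree of $Z^\gamma_T$ in $t_s$ is at most $|Y|$.

Putting $u=1$ amounts to taking $\gamma=0$. Then we may take $n=0$, and the determinant is $1-\sum_{v\in\cU}t^{\deg v}$. Every element of $P_T$ is uniquely a product $av_1\cdots v_m$ with $a\in P_{T\setminus\{s\}}$, $m\ge0$ and $v_i\in\cU$. By the Cartier--Foata identity $\sum_{p\in P_T}t^{\deg p}=1/\mu_T$ \cite{CF69}, the determinant equals $\mu_T/\mu_{T\setminus\{s\}}$. Induction on $|T|$ finishes the proof.
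\end{proof}

We put $n(J)=0$ for a closed set $J$ that is not a type.

\begin{prop} \label{prop:finite}
If $J$ is a finite closed set, then $\chi(J)=\chi(J')$ and $n(J)=n(J')$.
\end{prop}

\begin{proof}
Consider
$$Z(t,u)=\prod_{\kappa\in\cC(J)}\bigl(1-t^{|\kappa|}u^{|\kappa'|}\bigr)\in\Z[[t,u]].$$
Proposition \ref{prop:zeta}, with $\gamma=|\sigma'|$ and all $t_s=t$, shows that $Z$ is a polynomial and that $Z(1,1)=\chi(J)$. By Lemma \ref{lem:bij} the same series arises from the finite set $J'$ and the homomorphism $|\sigma|$, with $t$ and $u$ exchanged. So $Z(1,1)=\chi(J')$ as well.

We prove the second equality by induction on $|J|$. The type of a vertex of $J$ is contained in $J$. Let $J^\circ$ be the set of vertices whose type is properly contained in $J$. By induction there is a bijection $J^\circ\to(J')^\circ$ compatible with types. It preserves adjacency, so $\chi(J^\circ)=\chi((J')^\circ)$. The set of neighbours of a vertex of type $J$ is $J^\perp$, which misses $J$. Hence $\chi(J)=\chi(J^\circ)-n(J)$. The same formula holds for $J'$, and so $n(J)=n(J')$.
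\end{proof}

\section{Some Modules and the Count of Components}

Fix an infinite type $J=B^{\perp\perp}$ and put $L=J^\perp=B^\perp$. The set $J$ is co-connected, because a factor of $J$ not containing $B$ would lie in $L$. So $J$ lies in an infinite factor $S_1$ of $S$, and $S_2=S\setminus S_1\subset L$. In the next two lemmas ``component'' means connected component of $\Gamma\setminus L$.

Let $R=R(\Gamma)$ be the linear span of the elements $V_pV_q^*$ with $p,q\in P$. It is the convolution algebra of locally constant compactly supported functions on $G$. Let $E\subset R$ be the span of the $V_pV_q^*$ with $p,q\in P_J$. By Theorem \ref{thm:CL}, $E$ is the algebra $R(\cdot)$ of the graph spanned by $J$. It is a simple ring, since the convolution algebra of a minimal, topologically principal, Hausdorff ample groupoid is simple \cite{BCFS14}. By Theorem \ref{thm:I} its closure is $\mathcal{O}_\infty$, so there is a homomorphism
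\begin{equation} \label{eq:rank}
K_0(E)\to\Z\quad\text{with}\quad[E]\mapsto1.
\end{equation}

For $T\subset S$ define the left ideal and the left module
$$I_T=\sum_{s\in T}R(V_s^*-1),\qquad M_T=R/I_T.$$
Let $M$ be the space of locally constant functions on $X$, with the action $(a\cdot f)(x)=\sum a(g)f(y)$, summed over the arrows $g:y\to x$. We have $V_s^*\cdot1=1$, and $V_pV_q^*\equiv V_p\equiv V_pV_p^*$ modulo $I_S$. Hence $a\mapsto a\cdot1$ identifies $M_S$ with $M$. Let $\varepsilon:M_L\to M$ be the quotient map.

The algebra $E$ commutes with $V_r^*$ for $r\in L$, so it acts on $M_L$ by right multiplication.

\begin{lemma} \label{lem:end}
(i) The algebra $E$ embeds in $M_L$ as the set of vectors fixed by all $V_r^*$, $r\in L$. Consequently $\End_R(M_L)=E^{\mathrm{op}}$. \\
(ii) $I_S/I_L=\bigoplus_CI_{C\cup L}/I_L$, where $C$ runs over the components.
\end{lemma}

\begin{proof}
The decomposition $G=G_1\times G_2$ writes $M_L$, and each of its submodules $I_T/I_L$ with $T\supset L$, as a tensor product. The first factor is the corresponding module for $S_1$, and the second is the space of locally constant functions on $X_2$. By minimality only the constant functions on $X_2$ are fixed by all $V_r^*$, $r\in S_2$. So we may assume $S=S_1$.

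Then $X=\Omega$, and the $V_pV_q^*$ form a basis of $R$, as one sees from their action on $\ell^2(P)$. Let $q^T$ denote $q$ with its largest prefix in $P_T$ removed. Since $V_pV_q^*V_s^*=V_pV_{sq}^*$, the ideal $I_T$ is spanned by the differences $V_pV_q^*-V_pV_{q^T}^*$. Thus the classes $[p,q]$ of the $V_pV_q^*$ with $q=q^L$ form a basis of $M_L$.

(i) Let $r\in L$. If $r\in(\supp pq)^\perp$, then $V_r^*$ fixes $[p,q]$. Otherwise it sends $[p,q]$ to $0$, to $[r^{-1}p,q]$ or to $[p,qr]$, and in the last two cases $|p|-|q|$ decreases. Suppose that a vector fixed by $V_r^*$ involves basis elements that are not fixed. One of these with maximal $|p|-|q|$ does not occur in the image of the vector, a contradiction. So the vectors fixed by all $V_r^*$ are spanned by the $[p,q]$ with $p,q\in P_J$.

(ii) Let $q=q^L\ne1$. The letters of the minimal elements of $q$ form a clique outside $L$, so they lie in a single component $C(q)$. For all other components $C$ we have $q^{C\cup L}=q$. Hence $I_{C\cup L}/I_L$ is spanned by the vectors $[p,q]-[p,q^{C\cup L}]$ with $C(q)=C$. Taken over all $C$, these vectors are linearly independent, since $q^{C(q)\cup L}$ is shorter than $q$.
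\end{proof}

Let $\overline{M}_L$ be the quotient of $M_L$ by the sum of the images of all endomorphisms $e$ with $\varepsilon e=0$. Let $\bar\varepsilon:\overline{M}_L\to M$ be the induced map. For a module $N$ put
$$\cE(N)=\frac{\ker\bigl(\varepsilon^*:\Ext^1_R(M,N)\to\Ext^1_R(M_L,N)\bigr)}{\ker\bigl(\bar\varepsilon^*:\Ext^1_R(M,N)\to\Ext^1_R(\overline{M}_L,N)\bigr)}.$$
This is an additive functor of $N$, so $\cE(M_L)$ is a right $E$-module.

\begin{lemma} \label{lem:ext}
There is an exact sequence of right $E$-modules
$$0\to E\to\prod_{C\cap J\ne\emptyset}E\to\cE(M_L)\to0,$$
where the product is over the $c(J)$ components that meet $J$.
\end{lemma}

\begin{proof}
As for $R$, the elements $e\in E$ with $e\cdot1=0$ form the left ideal $\sum_{s\in J}E(V_s^*-1)$. So $\overline{M}_L=M_{J\cup L}$ by Lemma \ref{lem:end}(i). The group $\Ext^1_R(M_T,N)$ is $\Hom_R(I_T,N)$ modulo the maps $a\mapsto an$ with $n\in N$, and $\varepsilon^*$, $\bar\varepsilon^*$ are given by restriction.

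Let $\mathcal{D}$ be the set of restrictions to $I_{J\cup L}$ of those homomorphisms $\delta:I_S\to M_L$ that vanish on $I_L$. By the above and Lemma \ref{lem:end}(i), $\cE(M_L)$ is the quotient of $\mathcal{D}$ by the maps $a\mapsto an$ with $n\in E$. We compute $\mathcal{D}$.

Write $d_s=V_s^*-1$. For $s\notin L$ the module $M_L$ is graded by $\deg_s$, and $V_s^*$ has degree $-1$. Looking at the component of highest degree shows that $d_s$ is injective on $M_L$. If $s,t\notin L$ are adjacent, then the vector space $M_L/d_sM_L$ is still graded by $\deg_t$, and $d_t$ acts injectively on it for the same reason.

Given $\delta$, put $n_s=\delta(d_s)$. For adjacent $s,t$ we have $d_sn_t=d_tn_s$. If both are outside $L$, the two injectivity statements give first $n_s=d_sn$ for a unique $n\in M_L$, and then $n_t=d_tn$. So for a component $C$ with an edge there is a unique $n_C$ such that $n_s=d_sn_C$ for all $s\in C$. For a component $C=\{s\}$ we put $n_C=n_s$.

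If $s\in C\cap J$ and $r\in L$, then $d_rn_s=d_sn_r=0$. As $d_s$ is injective and commutes with $d_r$, we get $d_rn_C=0$ in both cases. Hence $n_C\in E$. The restriction of $\delta$ to $I_{J\cup L}$ and the family $(n_C)_{C\cap J\ne\emptyset}$ determine each other.

Every family in $\prod E$ occurs. By Lemma \ref{lem:end}(ii) it is enough to define $\delta$ on each $I_{C\cup L}/I_L$. If $C$ misses $J$, take $\delta=0$. If $C$ meets $J$ and has an edge, take $\delta(a)=an_C$. If $C=\{s\}\subset J$, then right multiplication by $d_s$ maps $M_L$ onto $I_{C\cup L}/I_L$, injectively by the grading, and we take $\delta(ad_s)=an_C$.

Thus $\mathcal{D}=\prod E$. The map $a\mapsto an$ has coordinates $n$ or $d_sn$, so it determines $n$.
\end{proof}

Now we compare the two graphs. By Lemma \ref{lem:bij}, $J'$ is an infinite type with $(J')^\perp=L'$. Let $\widehat{R}$ be the convolution algebra of $\cG$. The idempotents $1_X$ and $1_{X'}$ are full, and their corners are $R$ and $R'$. So $R$-modules, $R'$-modules and nondegenerate $\widehat{R}$-modules form equivalent categories, which we identify. Then $M_L$ becomes $\widehat{R}1_X/\widehat{R}I_L$, and similarly for $M'_{L'}$. Both $M$ and $M'$ become the module of locally constant compactly supported functions on the unit space of $\cG$.

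We need the following case of the centralizer theorem of Servatius \cite{Se89}. If $w\in P$ is connected and is not a proper power in $A_\Gamma$, then for $k\ge1$ the centralizer of $w^k$ is $\langle w\rangle\times A_{(\supp w)^\perp}$.

\begin{lemma} \label{lem:transport}
There is a homomorphism $\alpha:M_L\to M'_{L'}$ with $\varepsilon'\alpha=\varepsilon$.
\end{lemma}

\begin{proof}
By a \emph{section} we mean a continuous map $f:X\to\cG$ such that $f(x)$ is an arrow from a point of $X'$ to $x$. It defines a locally constant homomorphism
$$\theta_f:G\to A_\Lambda,\qquad\theta_f(g)=\sigma'\bigl(f(x)^{-1}gf(y)\bigr)\quad\text{for }g:y\to x.$$
We first find a section such that
\begin{equation} \label{eq:section}
\theta_f(r_x)\in A_{L'}\quad\text{for all }r\in L,\ x\in X.
\end{equation}

Choose a finite co-connected set $B'$ with $(B')^\perp=L'$. Since $J'$ is infinite and co-connected, we may enlarge $B'$ inside $J'$ so that it contains two vertices $s\ne t$. Let $w_2'$ be a product of all letters of $B'$, each taken once, and let $w_1'=w_2's$. Both contain $t$ once, so they are primitive words and are not proper powers. Let $w_1,w_2$ be primitive words for the corresponding cycles of $\Gamma$. By Lemma \ref{lem:bij}, $(\supp w_i)^\perp=L$.

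Fix $i$ and write $w=w_i$, $w'=w_i'$. For $z\in\Fix(w)$ the arrow $w_z$ is conjugate in $\cG$ to an arrow $w'_{z'}$ with $z'\in X'$. Extend the conjugating arrows to local sections, choose arbitrary local sections away from $\Fix(w)$, and patch them along a sufficiently fine finite clopen partition of $X$. This gives a section $h$ with $\theta_h(w_z)=w'$ for all $z\in\Fix(w)$.

The same equation holds on a neighbourhood of $\Fix(w)$, hence on some $w^nX$ by (\ref{eq:fix}) and compactness. Then the section $f_i(x)=((w^n)_x)^{-1}h(w^nx)$ satisfies $\theta_{f_i}(w_x)=w'$ for all $x\in X$. Each $r\in L$ commutes with $w$, so
$$\theta_{f_i}(r_{w^kx})=(w')^k\,\theta_{f_i}(r_x)\,(w')^{-k},\qquad k\ge0.$$
The left side takes finitely many values. Therefore $\theta_{f_i}(r_x)$ commutes with a positive power of $w'$, and so $\theta_{f_i}(r_x)\in\langle w_i'\rangle\times A_{L'}$.

The homomorphism $\lambda=\deg_s-\deg_t$ vanishes on $w_2'$ and on $A_{L'}$, and $\lambda(w_1')=1$. Put $m(x)=\lambda\sigma'(f_1(x))-\lambda\sigma'(f_2(x))+m_0$, with the constant $m_0$ chosen so that $m\ge0$. The exponent of $w_1'$ in $\theta_{f_1}(r_x)$ is
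$$\lambda\theta_{f_1}(r_x)=\lambda\theta_{f_1}(r_x)-\lambda\theta_{f_2}(r_x)=m(x)-m(rx).$$
Let $x'$ be the source of $f_1(x)$, and put $f(x)=f_1(x)\bigl(((w_1')^{m(x)})_{x'}\bigr)^{-1}$. Then $\theta_f(r_x)=(w_1')^{m(rx)}\theta_{f_1}(r_x)(w_1')^{-m(x)}$, which proves (\ref{eq:section}).

The set $f(X)$ is compact and open. We claim that $a\mapsto a1_{f(X)}$ induces a map $\alpha:M_L\to M'_{L'}$. For this we must show that $V_r^*1_{f(X)}$ and $1_{f(X)}$ agree in $M'_{L'}$ for $r\in L$. The first is the indicator function of $\{f(x)k(x):x\in X\}$, where $k(x)=f(x)^{-1}r_x^{-1}f(rx)\in G'$.

On the members $O$ of a fine enough clopen partition of $X$, the set $f(O)$ is a bisection and $k(x)$ has the form $(pz,pq^{-1},qz)$ with $p,q$ independent of $x$. We may take $p$ and $q$ without a common final letter. Then the word $pq^{-1}$ is reduced, and (\ref{eq:section}) gives $p,q\in P_{L'}$. The parts of our two functions over $O$ are $1_{f(O)}V_pV_q^*$ and $1_{f(O)}V_pV_p^*$. Both equal $1_{f(O)}V_p$ in $M'_{L'}$, which proves the claim.

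Finally $1_{f(X)}\cdot1_{X'}=1_X$ in $M$, so $\varepsilon'\alpha=\varepsilon$.
\end{proof}

\begin{prop} \label{prop:infinite}
If $J$ is an infinite type, then $c(J)=c(J')$.
\end{prop}

\begin{proof}
Write $N=M_L$, $N'=M'_{L'}$, $c=c(J)$ and $c'=c(J')$. Lemma \ref{lem:transport} and its symmetric version give $\alpha:N\to N'$ and $\beta:N'\to N$ with $\varepsilon'\alpha=\varepsilon$ and $\varepsilon\beta=\varepsilon'$. In particular $\beta\alpha\ne0$. The ring $\End(N)$ is simple, so the identity is a finite sum of elements $e_1\beta\alpha e_2$. Hence $N$ is a direct summand of a finite power of $N'$, and conversely. So the direct summands of finite powers of $N$, and those of $N'$, form the same additive category $\mathcal{A}$.

The maps $\varepsilon$ and $\varepsilon'$ factor through each other. The same is true of $\bar\varepsilon$ and $\bar\varepsilon'$. Indeed, $N$ is the sum of the images of the homomorphisms $\eta:N'\to N$. If $e\in\End(N)$ and $\varepsilon e=0$, then $\alpha e(N)$ is the sum of the images of the endomorphisms $\alpha e\eta$ of $N'$, and $\varepsilon'\alpha e\eta=0$. So $\alpha$ induces a map $\overline{N}\to\overline{N'}$, and similarly for $\beta$. It follows that $\cE$ and $\cE'$ are the same functor.

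Evaluation at $N$ is an equivalence from the additive functors on $\mathcal{A}$ to the right $E$-modules. It sends the representable functors to the finitely generated projective modules. The same holds for $N'$ and $E'$. If $c=\infty$, then $\cE(N)$ has uncountable dimension by Lemma \ref{lem:ext}, while $E$ has countable dimension. So $c$ is finite if and only if $\cE|_{\mathcal{A}}$ is a quotient of a representable functor, and this holds if and only if $c'$ is finite.

In the finite case Lemma \ref{lem:ext} gives two projective resolutions of $\cE|_{\mathcal{A}}$. The lemmas of Schanuel and Yoneda yield
$$N^{c}\oplus N'\cong(N')^{c'}\oplus N.$$
By (\ref{eq:rank}) there is an additive integer-valued function $\rho$ on the isomorphism classes of $\mathcal{A}$ with $\rho(N)=1$. Thus $c-1=(c'-1)\rho(N')$. By symmetry the nonnegative integers $c-1$ and $c'-1$ are multiples of each other, so they are equal.
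\end{proof}

\begin{prop} \label{prop:rigid}
If $G_\Gamma\times\mathcal{R}\cong G_\Lambda\times\mathcal{R}$, then $\Gamma^\sat\cong\Lambda^\sat$.
\end{prop}

\begin{proof}
Let $J$ be any type and $L=J^\perp$. A vertex of $J$ is isolated in $\Gamma\setminus L$ exactly when it has type $J$. So $c(J)=n(J)+e(J)$, where $e(J)$ counts the components of $\Gamma\setminus L$ that have an edge and meet $J$. We claim that $e(J)=e(J')$.

Let $\mathcal{T}$ be the graph whose vertices are the types not contained in $L$, with $\perp$ as adjacency. Let $\tau:\Gamma\setminus L\to\mathcal{T}$ send a vertex to its type. Choose $b(K)\in K\setminus L$ for each $K\in\mathcal{T}$. Both $\tau$ and $b$ preserve adjacency. Every neighbour of $s$ is a neighbour of $b(\tau(s))$, and every neighbour of $K$ is a neighbour of $\tau(b(K))$. So $\tau$ and $b$ induce inverse bijections between the components that have an edge.

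Moreover $s\in J$ implies $\tau(s)\subset J$, and $K\subset J$ implies $b(K)\in J$. Thus $e(J)$ is the number of components of $\mathcal{T}$ that have an edge and contain a type $K\subset J$. The claim now follows from Lemma \ref{lem:bij}.

If $J$ is finite, then $c(J)$ and $c(J')$ are finite, and $n(J)=n(J')$ by Proposition \ref{prop:finite}. If $J$ is infinite, then $c(J)=c(J')$ by Proposition \ref{prop:infinite}. When this number is finite, the claim gives $n(J)=n(J')$. In every case $\Gamma^\sat$ has as many vertices assigned to $J$ as $\Lambda^\sat$ has assigned to $J'$. Any bijection compatible with these assignments is an isomorphism of graphs.
\end{proof}

\section{The Absorption of Vertices and the Classification}

It remains to show that the vertices added in the saturation do not change the pair. We first add one of them.

\begin{lemma} \label{lem:absorb}
Let $J$ be a type with $c(J)=\infty$, and let $F\subset S$ be finite. Let $\Gamma^+$ be $\Gamma$ with a new vertex $z$ whose set of neighbours is $L=J^\perp$. Then there is an isomorphism $\psi:C^*_Q(\Gamma)\to C^*_Q(\Gamma^+)$ such that $\psi(D(\Gamma))=D(\Gamma^+)$, $\psi(R(\Gamma))\subset R(\Gamma^+)$ and $\psi(V_s)=V_s$ for $s\in F$.
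\end{lemma}

\begin{proof}
The vertex $z$ joins the infinite factor containing $J$. The other factors are contained in $L$ and are the same for both graphs.

Choose distinct components $C_0,C_1,\dots$ of $\Gamma\setminus L$ that meet $J$ and miss $F$, and choose $a_k\in C_k\cap J$. In $R(\Gamma^+)$ put
$$W_0=V_z,\qquad W_k=V_{a_k}V_{a_0}\quad(k\ge1),\qquad Q_k=W_kW_k^*.$$
The isometries $W_k$ have orthogonal ranges, and they $*$-commute with $V_r$ for $r\in L$. For $k\ge1$ the element
$$U_k=W_kW_{k-1}^*+W_{k-1}W_k^*+1-Q_k-Q_{k-1}$$
is a selfadjoint unitary commuting with these $V_r$. Define $\widetilde V_s=U_kV_sU_k$ if $s\in C_k$ with $k\ge1$, and $\widetilde V_s=V_s$ for all other $s\in S$.

We check the relations of Theorem \ref{thm:CL} for $\Gamma$. Those involving only $L$ and one component are obtained by a unitary conjugation. This includes (1), (2) and (4). It remains to show that generators from different components have orthogonal ranges.

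For $s\in S\setminus L$ and $k\ge0$ we have $V_s^*W_k=0$, unless $k\ge1$ and $s=a_k$. Indeed, this is relation (3) if $s$ is not adjacent to the first letter of $W_k$. If $s$ is adjacent to $a_k$, then $s\in C_k$ and $V_s^*W_k=V_{a_k}V_s^*V_{a_0}=0$. Consequently the range projection of $\widetilde V_{a_k}$, $k\ge1$, is
$$(V_{a_k}V_{a_k}^*-Q_k)+Q_{k-1},$$
and its first summand is orthogonal to all $Q_j$. For the other $s\in S\setminus L$ the range projection is $V_sV_s^*$, which is also orthogonal to all $Q_j$. The required orthogonality follows.

So $\psi(V_s)=\widetilde V_s$ defines a unital $*$-homomorphism, which is injective by simplicity. Since $U_kV_{a_0}=V_{a_0}$, we have
$$\widetilde V_{a_k}\widetilde V_{a_0}=U_kW_k=W_{k-1},\qquad k\ge1.$$
Thus the image contains all $W_k$, including $V_z$. It then contains all $U_k$, and hence all $V_s$.

Each $\widetilde V_s$ is the indicator function of a compact open bisection, so $\psi(D(\Gamma))\subset D(\Gamma^+)$. Equality holds because $D(\Gamma)$ is maximal abelian.
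\end{proof}

\begin{prop} \label{prop:flex}
There is an isomorphism $C^*_Q(\Gamma)\to C^*_Q(\Gamma^\sat)$ that maps $D(\Gamma)$ onto $D(\Gamma^\sat)$.
\end{prop}

\begin{proof}
We may assume $\Gamma^\sat\ne\Gamma$. There are countably many types, so we can list the new vertices as $z_1,z_2,\dots$. Let $\Gamma_n$ be the subgraph of $\Gamma^\sat$ spanned by $S$ and $z_1,\dots,z_n$. All these graphs have the same finite factors as $\Gamma^\sat$. By Theorem \ref{thm:CL} the algebras $C^*_Q(\Gamma_n)$ form an increasing sequence of subalgebras of $C^*_Q(\Gamma^\sat)$.

We check that Lemma \ref{lem:absorb} applies to $\Gamma_{n-1}\subset\Gamma_n$. Let $z_n$ be assigned to the type $J=B^{\perp\perp}$ of $\Gamma$, and let $L=J^\perp$. Let $L_n$ be the set of neighbours of $z_n$ in $\Gamma_{n-1}$. It is the set of common neighbours of $B$ in $\Gamma_{n-1}$, and every vertex of $J$ is adjacent to all of it. Send each new vertex of $\Gamma_{n-1}\setminus L_n$, assigned to a type $K$, to a vertex of $K\setminus L$. This gives a retraction of $\Gamma_{n-1}\setminus L_n$ onto $\Gamma\setminus L$ that preserves adjacency. Hence $J$ still meets infinitely many components of $\Gamma_{n-1}\setminus L_n$, as required.

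List the vertices of $\Gamma^\sat$ as $s_1,s_2,\dots$. Using Lemma \ref{lem:absorb} we choose isomorphisms $\psi_n:C^*_Q(\Gamma_{n-1})\to C^*_Q(\Gamma_n)$ inductively, and we put $\Psi_n=\psi_n\cdots\psi_1$. For $i\le n$ we require that $\psi_n$ fix $V_{s_i}$ if $s_i\in\Gamma_{n-1}$, and that it fix $\Psi_{n-1}(V_{s_i})$ if $s_i\in S$. This is possible because these elements lie in $R(\Gamma_{n-1})$ and so involve only finitely many generators.

For $s\in S$ the sequence $\Psi_n(V_s)$ is eventually constant. So the $\Psi_n$ converge pointwise to an injective $*$-homomorphism $\Psi:C^*_Q(\Gamma)\to C^*_Q(\Gamma^\sat)$ with $\Psi(D(\Gamma))\subset D(\Gamma^\sat)$. Given $s_i$, take $m\ge i$ with $s_i\in\Gamma_m$, and put $a=\Psi_m^{-1}(V_{s_i})$. Then $\Psi_n(a)=V_{s_i}$ for all $n\ge m$. Thus $\Psi$ is onto, and it maps the maximal abelian subalgebra $D(\Gamma)$ onto $D(\Gamma^\sat)$.
\end{proof}

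We can now state the classification.

\begin{thm} \label{thm:main}
Let $\Gamma$ and $\Lambda$ be countable graphs whose opposite graphs have no isolated vertices. The following are equivalent. \\
(a) There is an isomorphism $C^*_Q(\Gamma)\to C^*_Q(\Lambda)$ mapping $D(\Gamma)$ onto $D(\Lambda)$. \\
(b) There is an isomorphism $C^*_Q(\Gamma)\otimes\mathcal{K}\to C^*_Q(\Lambda)\otimes\mathcal{K}$ mapping $D(\Gamma)\otimes c_0$ onto $D(\Lambda)\otimes c_0$. \\
(c) The groupoids $G_\Gamma$ and $G_\Lambda$ are isomorphic. \\
(d) The topological full groups of $G_\Gamma$ and $G_\Lambda$ are isomorphic. \\
(e) $\Gamma^\sat\cong\Lambda^\sat$. \\
If $c(J)<\infty$ for all types $J$ of $\Gamma$, in particular if $\Gamma$ is finite, then these conditions are equivalent to $\Gamma\cong\Lambda$.
\end{thm}

\begin{proof}
The space $X$ is a Cantor set, since an isolated point would give a minimal projection in the purely infinite algebra $C^*_Q(\Gamma)$. So (a), (c) and (d) are equivalent by Theorem \ref{thm:R}. Clearly (a) implies (b). By Theorem \ref{thm:R}, (b) gives $G_\Gamma\times\mathcal{R}\cong G_\Lambda\times\mathcal{R}$, and (e) follows from Proposition \ref{prop:rigid}. Finally (e) implies (a) by Proposition \ref{prop:flex}.

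Suppose that all $c(J)$ are finite and that (e) holds. Then $\Lambda^\sat\cong\Gamma$. Since $n(J)\le c(J)$, this graph does not have infinitely many vertices with the same set of neighbours. So no vertices were added to $\Lambda$, and $\Lambda\cong\Gamma$.
\end{proof}

\begin{remark}
We compare Theorem \ref{thm:main} with Theorem \ref{thm:I} in some examples.

(1) If no factor of $\Lambda$ has an edge, then $\Lambda^\sat\cong\Lambda$, and the same condition on factors passes to induced subgraphs. Hence $(C^*_Q(\Gamma),D(\Gamma))$ is a tensor product of algebras $\mathcal{O}_n$, $2\le n\le\infty$, with their standard diagonals if and only if no factor of $\Gamma$ has an edge.

(2) A finite forest with $n\ge2$ components has $\chi=1-n$. All these forests give $\mathcal{O}_n$, and nonisomorphic forests give Cartan subalgebras of $\mathcal{O}_n$ that are not conjugate, even after stabilization.

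(3) If $\Gamma$ is infinite and locally finite, then $C^*_Q(\Gamma)\cong\mathcal{O}_\infty$ and $S$ is the only infinite type. Two such graphs give isomorphic pairs if and only if they have the same number of connected components and become isomorphic when their isolated vertices are deleted. Thus adding an isolated vertex to an infinite path changes the pair, while adding one to an infinite disjoint union of edges does not.
\end{remark}

\end{document}
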